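# Near-optimal online prediction against all linear dynamical systems in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time forecaster with regret $O(md\log^5T)$, on every bounded sequence, against every linear dynamical predictor with $d$ states, $m$ inputs and a polynomially bounded impulse response. The predictor may have complex eigenvalues, Jordan blocks and no stability margin. The bound is independent of the output dimension and optimal up to logarithmic factors. We deduce polylogarithmic regret against the Kalman filter of an unknown marginally stable system, even when the filter itself is only marginally stable. This answers questions of Ghai et al. and of Pai and Zheng. The method resembles an idea of Lam, Yao and Bathia for factor models: detect latent dynamics through squared lagged covariances, remove what is found, and repeat on the residual.

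## 1. The problem and the results

### 1.1 Setting

Fix a horizon $T\ge3$ and a number $R\ge T$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $|\cdot|_{\rm op}$ for the operator norm. Sequences vanish for $t\le0$, and $\|x\|^2=\sum_{t=1}^T|x_t|^2$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. Running time counts real arithmetic operations and evaluations of elementary functions.

A *filter* is a power series $H(z)=\sum_{k\ge0}H_kz^k$. It acts by $(H*u)_t=\sum_{k\ge0}H_ku_{t-k}$. Let $\mathcal H(d,R)$ be the set of real $p\times m$ filters such that

* $qH$ is a polynomial of degree at most $d$, for some scalar polynomial $q$ with $q(0)=1$ and $\deg q\le d$;
* $\sum_k e^{-k/T}|H_k|\le R$.

For suitable $R$, this class contains any given predictor
$$\hat x_t=G\hat x_{t-1}+Bu_t,\qquad \hat y_t=C\hat x_t+Du_t$$
with $G\in\mathbb R^{d\times d}$ of spectral radius at most $1$. Indeed, take $q(z)=\det(I-zG)$. Expanding the powers of a Schur form of $G$, and using $1-e^{-1/T}\ge 1/(2T)$, gives
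$$|G^k|_{\rm op}\le\sum_{j<d}\binom kj|G|^j,\qquad \sum_ke^{-k/T}|G^k|_{\rm op}\le\big(2T(1+|G|)\big)^d.\tag{1}$$
If $|H_k|$ is bounded by a fixed polynomial in $k$, then $R$ is polynomial in $T$.

In round $t$ the learner sees $u_t\in\mathbb R^m$, predicts $\hat y_t\in\mathbb R^p$, and then sees $y_t$. The input $u_t$ may contain $y_{t-1}$, so Kalman, Luenberger and ARMA predictors are included. The regret is
$$\operatorname{Reg}(H)=\|y-\hat y\|^2-\|y-H*u\|^2 .$$

**Problem.** Can a polynomial-time learner achieve regret polylogarithmic in $T$ against this whole class?

### 1.2 Best previous results

The loss is not convex in $G$. Exponential weights over a grid of systems takes time exponential in the dimension, as noted in [3]. The known efficient methods have the following guarantees.

* Hazan, Singh and Zhang [2] obtain regret $\tilde O(\sqrt T)$ for symmetric transition matrices.
* Hazan, Lee, Singh, Zhang and Zhang [3] allow complex eigenvalues. Their bound is $\tilde O(\sqrt T)$ plus a multiple of the total noise energy. They leave competing with the Kalman filter open.
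* Tsiamis and Pappas [4] and Ghai, Lee, Singh, Zhang and Zhang [5] obtain polylogarithmic regret against the Kalman filter under Gaussian noise. Their bounds grow with the memory of the filter. Ghai et al. write: "It remains an interesting problem to handle the case where the filter is *also* marginally stable."
* Rashidinejad, Jiao and Russell [6] remove the dependence on memory, for stochastic noise, when $G$ is diagonalizable with real eigenvalues. They show that with complex eigenvalues any fixed family of approximating filters must have size $\Omega(T)$, even for $d=2$.
* Pai and Zheng [7] allow adversarial noise. They obtain regret $\operatorname{poly}(1/\gamma)\log^2T$ against Luenberger predictors with stability margin $\gamma$, if the system is known or has real spectrum. They write: "The model-free case for complex marginal eigenvalues remains open."
* Marsden and Hazan [8] and Ran-Milo, Assos and Hazan [9] obtain polylogarithmic loss with complex eigenvalues when the outputs are bounded and generated without noise. Under spectral restrictions their bounds are also free of the state dimension.
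* Lee [10] obtains near-optimal estimation rates in terms of the system order, for random Gaussian inputs.

To my knowledge, the problem was open even for $d=2$ and $m=p=1$.

### 1.3 New results

To cover growing outputs, we let the learner also see a *hint* $h_t\in\mathbb R^p$ before predicting. For bounded outputs, take $h_t=0$.

**Theorem 1.** There is a deterministic algorithm, given only $T$ and $R$ and running in time $\operatorname{poly}(T,m,p)$, with the following property. For all sequences with
$$|u_t|\le R,\qquad |h_t|\le R,\qquad |y_t-h_t|\le1,$$
for all $d\ge1$, and for all $H\in\mathcal H(d,R)$,
$$\operatorname{Reg}(H)\lesssim m\,d\,\log^2T\,\log^3R .$$
Every algorithm has worst-case regret at least $\min(T,md)$.

Next suppose that the data come from an unknown system
$$x_t=Ax_{t-1}+w_t,\qquad y_t=Cx_t+v_t,\qquad x_0=0,\tag{2}$$
where $A\in\mathbb R^{d\times d}$ has spectral radius at most $1$. An initial state and bounded control inputs can be absorbed into $w$. Put $n=d\lceil d\log(2d)\rceil$, and let
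$$\kappa\ge1+\sum_{k<n}|CA^k|_{\rm op}.$$
By (1), $\kappa$ can be chosen in terms of $d$, $|A|$ and $|C|$ alone. It is polynomial in $d$ and $|C|$ if the powers of $A$ are bounded by a fixed polynomial.

**Theorem 2.** Suppose (2) holds with arbitrary $|w_t|,|v_t|\le1$, and that $|u_t|,|y_t|\le R$. A polynomial-time algorithm, given $T,R,d,\kappa$ and no hints, achieves
$$\operatorname{Reg}(H)\lesssim n^2\kappa^2\,m\,d\,\log^2T\,\log^3R\qquad\text{for all }H\in\mathcal H(d,R).$$

The Luenberger predictor with gain $\Gamma$ predicts $\sum_kC(A-\Gamma C)^k\Gamma y_{t-1-k}$. The steady-state Kalman filter is one such predictor.

**Corollary 3.** Let $\Lambda\ge1$ be a known bound on $|A|$ and $|C|$. Consider all gains with $|\Gamma|\le\Lambda$ for which $A-\Gamma C$ has spectral radius at most $1$.

1. If $|w_t|,|v_t|\le1$, a polynomial-time algorithm has regret $O(\kappa^2p\,d^9\log^5(\Lambda T))$ against all these predictors.
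2. If $w_t,v_t$ are centred Gaussian with $\mathbb E|w_t|^2,\mathbb E|v_t|^2\le1$, the same holds with probability $1-\eta$, with an extra factor $\log(T/\eta)$.

Part 1 settles the question of [7] and also removes the dependence on $\gamma$. Part 2 settles the question of [5] and removes the spectral assumption of [6].

### 1.4 The idea

Lam, Yao and Bathia [1] estimate latent factors from the matrix $\sum_k\hat\Sigma(k)\hat\Sigma(k)^\top$, where the $\hat\Sigma(k)$ are lagged sample covariances. White noise has no lagged covariance, and squaring prevents cancellation between lags. They also show that strong factors can hide weak ones, and that it helps to remove the strong factors and repeat on the residual. They credit this two-step procedure to Peña and Poncela [11].

We prove a similar statement about individual sequences. If a forecast is beaten by some predictor of order $d$, then a whitened version of their statistic, computed on the residual, is large in some frequency band (Lemma 5). We remove that component and repeat. The repetition makes the features depend on the data, which is how we avoid the obstruction in [6].

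The main new tool is a causal partition of unity (Proposition 4). Stacking online learners is a form of online boosting [12]. The contraction argument follows the stable-decomposition analysis of subspace correction methods [13].

## 2. The algorithm

Let $J=\lceil\log_2T\rceil$. A *band* is a triple $a=(\theta,M,K)$, where $\theta\in[0,2\pi)$ is a multiple of $2\pi2^{-J}$ and $1\le K\le M\le T$ are integers. There are at most $2T^3$ bands. We write $K(a)$ for the third entry.

Let $\Pi_0,\dots,\Pi_{K-1}$ be real polynomials of degree less than $K$, orthonormal on $\{0,\dots,M-1\}$. The band has $2K$ scalar filters $\gamma^1,\dots,\gamma^{2K}$. Their coefficients are
$$\Pi_l(k)\cos k\theta\qquad\text{and}\qquad\Pi_l(k)\sin k\theta$$
for $0\le k<M$, and zero for $k\ge M$.

A *forecast* is a sequence $f$ with $|f_t-h_t|\le1$. Its residual $r=y-f$ satisfies $|r_t|\le2$. Given a forecast and a band, define the linear map $X_t$ by
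$$X_t\vartheta=\sum_{i=1}^{2K}\Big(W_i\,(\gamma^i*u)_t+b_i\,(\gamma^i*f)_t\Big),$$
where $\vartheta$ lists the matrices $W_i\in\mathbb R^{p\times m}$ and the scalars $b_i\in\mathbb R$. Put
$$V_t=R^{-2}I+\sum_{s\le t}X_s^\top X_s,\qquad c_t=\sum_{s\le t}X_s^\top r_s .$$
The *band statistic* is
$$Q_a(f)=c_T^\top V_T^{-1}c_T=\max_\vartheta\Big\{\|r\|^2-\|r-X\vartheta\|^2-R^{-2}|\vartheta|^2\Big\}.\tag{3}$$

The entries of $c_T$ are combinations of lagged covariances of $r$ with $u$ and $f$. For example, take $\theta=0$, $K=M$, $f=0$ and $u_t=y_{t-1}$. Then $|c_T|^2=\operatorname{tr}\sum_{k=1}^M\hat\Sigma(k)\hat\Sigma(k)^\top$ with $\hat\Sigma(k)=\sum_ty_ty_{t-k}^\top$. Up to centring and normalization, this is the trace of the matrix of [1].

**Algorithm.** Start with $f^0=h$. In round $t$, do the following for $\ell=0,\dots,T^2-1$.

1. For each band $a$, form $X_t$, $V_t$ and $c_{t-1}$ from the forecast $f^\ell$. Let $f^{\ell,a}_t$ be the projection of $f^\ell_t+X_tV_t^{-1}c_{t-1}$ onto the unit ball centred at $h_t$.
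2. Let $f_t^{\ell+1}$ be the average of the $f_t^{\ell,a}$ over $a$, with weights proportional to $\exp\big(-\frac18\sum_{s<t}|y_s-f_s^{\ell,a}|^2\big)$.

Predict $\hat y_t=f_t^{T^2}$.

By induction on $\ell$, each $f^\ell$ is a forecast, and $f^\ell_t$ is computed before $y_t$ is seen. The running time is polynomial in $T,m,p$.

## 3. Proof of Theorem 1

Every forecast has loss at most $4T$, so we may assume $d\le T$. Fix $H\in\mathcal H(d,R)$, and put
$$L=\lceil10\log R\rceil,\qquad\tau=e^{-L}\le R^{-10}.$$
Say that a real filter $\chi$, scalar or matrix-valued, *fits* a band if there are real coefficients $C_i$ of the same shape with
$$\sum_i|C_i|^2\lesssim R^2,\qquad\max_{0\le k<T}\Big|\chi_k-\sum_iC_i\gamma^i_k\Big|\lesssim R\tau .$$

**Proposition 4 (causal partition of unity).** There are real scalar filters $\chi^1,\dots,\chi^N$ with $N\le4T$, bands $a_1,\dots,a_N$, and a number $1\le S\lesssim\log T$, such that:

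1. $\sum_\alpha\chi^\alpha*x=x$ for every sequence $x$.
2. $\sum_\alpha\|\chi^\alpha*x\|^2\le S\|x\|^2$ for every real vector sequence $x$.
3. Both $\chi^\alpha$ and $\chi^\alpha*H$ fit the band $a_\alpha$.
4. $\sum_\alpha K(a_\alpha)\lesssim d\log T\log^2R$.

We prove this in Section 4. The filters depend on $H$ and are used only in the analysis.

Write $\mathcal E(f)=\|y-f\|^2-\|y-H*u\|^2$ for the excess loss of a forecast.

**Lemma 5 (excess loss appears in lagged covariances).** Every forecast $f$ satisfies
$$\sum_{\alpha=1}^NQ_{a_\alpha}(f)\ge\frac{\mathcal E(f)}S-O(N).$$

*Proof.* Let $\xi=H*u-f$. Then $\mathcal E(f)=2\langle r,\xi\rangle-\|\xi\|^2$. Also $|\xi_t|\lesssim R^2$, so $\|\xi\|\lesssim R^3$. We have
$$\chi^\alpha*\xi=(\chi^\alpha*H)*u-\chi^\alpha*f .$$
By property 3, the band $a_\alpha$ has a parameter $\vartheta$ with $|\vartheta|\lesssim R$ and
$$|X_t\vartheta-(\chi^\alpha*\xi)_t|\lesssim TR^2\tau\le R^{-7}\qquad(t\le T).$$
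By property 2, $\|r-S^{-1}\chi^\alpha*\xi\|\lesssim R^3$. Substituting $\vartheta/S$ into (3) therefore gives
$$Q_{a_\alpha}(f)\ge\frac2S\langle r,\chi^\alpha*\xi\rangle-\frac1{S^2}\|\chi^\alpha*\xi\|^2-O(1).$$
Sum over $\alpha$, and apply properties 1 and 2. ∎

Step 1 of the algorithm is the Vovk–Azoury–Warmuth forecaster [14, 15]. We need a bound for it that does not depend on $p$.

**Lemma 6.** For every forecast $f$ and band $a$, the sequence $g_t=X_tV_t^{-1}c_{t-1}$ satisfies
$$\|r-g\|^2\le\|r\|^2-Q_a(f)+O\big(mK(a)\log R\big).$$

*Proof.* Let $q_t=c_t^\top V_t^{-1}c_t$ and $\Xi_t=X_tV_t^{-1}X_t^\top$. Expanding $c_t=c_{t-1}+X_t^\top r_t$ gives
$$q_t=c_{t-1}^\top V_t^{-1}c_{t-1}+2r_t^\top g_t+r_t^\top\Xi_tr_t .$$
Substituting $\vartheta=V_t^{-1}c_{t-1}$ into $q_{t-1}\ge2\vartheta^\top c_{t-1}-\vartheta^\top V_{t-1}\vartheta$ gives
$$q_{t-1}\ge c_{t-1}^\top V_t^{-1}c_{t-1}+|g_t|^2 .$$
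Subtract and sum over $t$. Since $|r_t|\le2$,
$$\|r-g\|^2\le\|r\|^2-Q_a(f)+4\sum_t|\Xi_t|_{\rm op}.\tag{4}$$

Write $X_t=[\phi_t^\top\otimes I_p,\ Z_t]$. Here $\phi_t\in\mathbb R^{2Km}$ stacks the vectors $(\gamma^i*u)_t$, and $Z_t\in\mathbb R^{p\times2K}$ has columns $(\gamma^i*f)_t$. Let
$$U_t=R^{-2}I+\sum_{s\le t}\phi_s\phi_s^\top,\qquad \zeta_t=\phi_t^\top U_t^{-1}\phi_t .$$
In the formula $v^\top\Xi_tv=\max_\vartheta(2v^\top X_t\vartheta-\vartheta^\top V_t\vartheta)$, restrict to parameters with all $b_i=0$. This shows that $\Xi_t\succeq\zeta_tI_p$. Also $\Xi_t\prec I_p$, since $V_t\succ X_t^\top X_t$.

For $\zeta_t\le x<1$ we have $\log\frac{1-\zeta_t}{1-x}\ge x-\zeta_t\ge0$. Summing over the eigenvalues $x$ of $\Xi_t$ gives
$$|\Xi_t|_{\rm op}-\zeta_t\le\log\frac{(1-\zeta_t)^p}{\det(I-\Xi_t)}=\log\frac{\det V_t}{\det V_{t-1}}-p\log\frac{\det U_t}{\det U_{t-1}}.$$
The right side sums to $\log\det(R^2V_T)-p\log\det(R^2U_T)$. By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence this sum is at most $\log\det(I+R^2\sum_tZ_t^\top Z_t)$.

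Moreover $\sum_t\zeta_t\le-\sum_t\log(1-\zeta_t)=\log\det(R^2U_T)$. Thus
$$\sum_t|\Xi_t|_{\rm op}\le\log\det\Big(I+R^2\sum_t\phi_t\phi_t^\top\Big)+\log\det\Big(I+R^2\sum_tZ_t^\top Z_t\Big).$$
Each vector $(\gamma^i*u)_t$ or $(\gamma^i*f)_t$ has norm at most $2R\sqrt T$. So both matrices have eigenvalues at most $1+8R^7$. Their sizes are $2Km$ and $2K$, and the lemma follows from (4). ∎

**The upper bound.** The function $x\mapsto e^{-|y_t-x|^2/8}$ is concave on $|x-y_t|\le2$. By Jensen's inequality, $e^{-|y_t-f^{\ell+1}_t|^2/8}$ is at least the ratio of the total weight after round $t$ to the total weight before it. Multiplying over $t$ gives the usual exponential-weights bound
$$\|y-f^{\ell+1}\|^2\le\|y-f^{\ell,a}\|^2+8\log(2T^3).$$
The projection in step 1 cannot increase the loss, because $y_t$ lies in the ball. By Lemma 6, for every band $a$,
$$\mathcal E(f^{\ell+1})\le\mathcal E(f^\ell)-Q_a(f^\ell)+O\big(mK(a)\log R\big).$$
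Average this over $a_1,\dots,a_N$. Apply Lemma 5 and the inequality $N\le\sum_\alpha K(a_\alpha)$. We obtain
$$\mathcal E(f^{\ell+1})-\mathcal R\le\Big(1-\frac1{SN}\Big)\big(\mathcal E(f^\ell)-\mathcal R\big),$$
where
$$0\le\mathcal R\lesssim S\,m\log R\sum_\alpha K(a_\alpha)\lesssim md\log^2T\log^3R .$$
Finally, $\mathcal E(f^0)\le T$ and $SN\lesssim T\log T$. Hence
$$\operatorname{Reg}(H)\le\mathcal R+Te^{-T^2/(SN)}\le\mathcal R+O(1).$$

**The lower bound.** Take $h=0$ and use one output coordinate. For $i\le m$, let $u_t$ be the $i$th basis vector at time $t=(i-1)d+1$. Let $u_t=0$ at all other times. Let $y_t$ be independent random signs for $t\le\min(T,md)$, and zero afterwards.

A polynomial filter of degree less than $d$, with $\sum_k|H_k|\le T$, reproduces $y$ exactly. Every learner has expected loss at least $\min(T,md)$. ∎

## 4. Proof of Proposition 4

We build filters that cancel the poles of $H$ and are extremely close to $1$ away from those poles. We then narrow these filters, one arc at a time. The successive differences form the partition of unity.

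### Step 1. Poles and arcs

Let $\rho=e^{-1/T}$ and $F(z)=H(\rho z)$. Then $|F|\le R$ on the closed unit disc. Any zero of the denominator in that disc therefore cancels, and we can write
$$F(z)=\frac{F_*(z)}{\prod_{\nu=1}^d(1-\lambda_\nu z)},\qquad|\lambda_\nu|<1,$$
where $F_*$ is a matrix polynomial of degree at most $d$. Some $\lambda_\nu$ may be zero. Put
$$\beta_\nu(z)=\frac{z-\bar\lambda_\nu}{1-\lambda_\nu z}.$$
These factors have modulus $1$ on the unit circle. The function $F_*(z)/\prod_\nu(z-\bar\lambda_\nu)$ is analytic on $|z|\ge1$, including at infinity. The maximum principle gives
$$|F(z)|\le R\prod_\nu|\beta_\nu(z)|\qquad(|z|\ge1).\tag{5}$$
For $1\le|z|\le1+\delta$, comparison with $z/|z|$ gives $|z-\bar\lambda_\nu|\le|1-\lambda_\nu z|+2\delta$. Thus
$$|\beta_\nu(z)|\le1+\frac{2\delta}{|1-\lambda_\nu z|}.\tag{6}$$
Bounds on rational functions are proved away from the points $1/\lambda_\nu$ and extended by continuity.

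An *arc of level $j$* is an interval $I=[2\pi l2^{-j},2\pi(l+1)2^{-j})$ with $0\le l<2^j$. Its *scale* is $\sigma=2^{-j}$. Write $\nu\in I$ if $\arg\lambda_\nu\in I$, where $\arg0=0$. Let $n_I$ be the number of such $\nu$, and let $\beta_I=\prod_{\nu\in I}\beta_\nu$. Call $I$ *occupied* if $n_I\ge1$.

For arcs of the same level, let $\Delta(I,I')$ be the cyclic distance between their indices. For $z=|z|e^{-\mathrm i\omega}\ne0$, let $\Delta(z,I)=\Delta(I',I)$, where $I'$ is the arc of the same level that contains $\omega$. Say that $I$ is *far from $z$* if $\Delta(z,I)\ge2$.

At each level, at most three arcs are not far from a given $z$. If $I$ is far from $z$, so are its two halves.

The distance from $1$ to a ray from the origin of angle $\alpha\in[0,\pi]$ is at least $\alpha/\pi$. Hence, if $I$ is far from $z$ and $\nu\in I$,
$$|1-\lambda_\nu z|\ge2\sigma\big(\Delta(z,I)-1\big)\ge\sigma\Delta(z,I)\ge2\sigma.\tag{7}$$

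### Step 2. A filter that cancels the poles of one arc

Define
$$\varphi(x)=1-\left(\frac{(1+1/L)(1-x)}{1+1/L-x}\right)^L .$$
On $|x|\le1$ the fraction has modulus at most $1+1/L$, so $|\varphi|\le1+e<4$. Since $\varphi(0)=0$, the Schwarz lemma gives
$$|\varphi(x)|\le4|x|\qquad(|x|\le1).\tag{8}$$
If $|1-x|\le1/(8L)$, the fraction has modulus at most $2/7<1/e$. Hence
$$|\varphi(x)-1|\le\tau\qquad\big(|1-x|\le1/(8L)\big).\tag{9}$$

For an occupied arc $I$ of level at most $J$, put
$$\epsilon_I=\frac{\sigma}{16Ln_I},\qquad\Theta_I(z)=\prod_{\nu\in I}\frac{1-\lambda_\nu z}{1+\epsilon_I-\lambda_\nu z},\qquad\Psi_I=\varphi\circ\Theta_I .$$
For unoccupied arcs, and for all arcs of level $J+1$, put $\Psi_I=1$.

**Lemma 7.** Let $I$ be occupied and of level at most $J$.

* (a) If $I$ is far from $z$, then $|\Psi_I(z)-1|\le\tau$.
* (b) If $|z|\le1+\epsilon_I/2$, then $|\Psi_I(z)|\le4$.
* (c) If $1\le|z|\le1+\epsilon_I/2$, then $|\Psi_I(z)\beta_I(z)|\le4$.

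*Proof.* Write $\epsilon=\epsilon_I$.

(a) By (7), $|1+\epsilon-\lambda_\nu z|\ge\sigma$. So each factor of $\Theta_I$ is within $\epsilon/\sigma$ of $1$. Thus $|\Theta_I-1|\le e^{1/(16L)}-1\le1/(8L)$, and (9) applies.

(b) Since $\operatorname{Re}(\lambda_\nu z)\le1+\epsilon/2$, each factor of $\Theta_I$ has modulus at most $1$. Apply (8).

(c) By (8), it suffices to show $|z-\bar\lambda|\le|1+\epsilon-\lambda z|$ whenever $|\lambda|<1$. With $s=|z|$ and $l=|\lambda|$,
$$|1+\epsilon-\lambda z|^2-|z-\bar\lambda|^2=(1+\epsilon-ls)^2-(s-l)^2+2\epsilon\big(ls-\operatorname{Re}(\lambda z)\big).$$
This is nonnegative, because $s-l\ge0$ and
$$(1+\epsilon-ls)-(s-l)=\epsilon-(s-1)(1+l)\ge0.\qquad∎$$

### Step 3. The partition, and properties 1 and 2

Start with the partition of the circle into the single arc $[0,2\pi)$. Split arcs in half one at a time, finishing each level before starting the next. Stop when all arcs have level $J+1$.

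When an arc $I$ of level $j$ is split into $I_-$ and $I_+$, let $\mathcal O_I$ be the set of the other arcs in the current partition. They have level $j$ or $j+1$. Define
$$\psi_*=\Psi_{[0,2\pi)},\qquad\psi_I=D_I\prod_{I'\in\mathcal O_I}\Psi_{I'},\qquad D_I=\Psi_{I_-}\Psi_{I_+}-\Psi_I .$$
Thus $\psi_I$ is the change that this split causes in the product of the $\Psi$'s over the partition. The final product is $1$, so
$$\psi_*+\sum_I\psi_I=1.\tag{10}$$
If $I$ is unoccupied, then $\psi_I=0$. List $\psi_*$ and the $\psi_I$ with $I$ occupied as $\psi^1,\dots,\psi^N$. Then $N\le2^{J+1}\le4T$. By Lemma 7(b), these rational functions have no poles in the closed unit disc.

Let $|z|=1$. At most six arcs of $\mathcal O_I$ are not far from $z$, and at most $d$ are occupied. By Lemma 7, the product over $\mathcal O_I$ has modulus at most $4^6(1+\tau)^d\lesssim1$. Also $|D_I|\le20$, and $|D_I|\le4\tau$ if $I$ is far from $z$. Hence, on the unit circle,
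$$|\psi_I(z)|\lesssim1,\qquad\text{and}\qquad|\psi_I(z)|\lesssim\tau\ \text{ if }I\text{ is far from }z.\tag{11}$$
Summing over levels gives
$$\sum_\alpha|\psi^\alpha(z)|^2\lesssim J+N\tau^2\lesssim\log T\qquad(|z|=1).\tag{12}$$

Let $\psi^\alpha_k$ be the Taylor coefficients of $\psi^\alpha$, and define
$$\chi^\alpha_k=\operatorname{Re}\big(\rho^{-k}\psi^\alpha_k\big).$$
Property 1 follows from (10).

For property 2, put $\tilde x_t=\rho^tx_t$ for $1\le t\le T$, and $\tilde x_t=0$ otherwise. For $t\le T$ we have $(\chi^\alpha*x)_t=\rho^{-t}\operatorname{Re}(\psi^\alpha*\tilde x)_t$ and $\rho^{-t}\le e$. Parseval's identity and (12) now give property 2.

Since $H$ is real, we also have
$$(\chi^\alpha*H)_k=\operatorname{Re}\big(\rho^{-k}(\psi^\alpha F)_k\big).\tag{13}$$

### Step 4. Bounds beyond the unit circle

For an arc $I$ of level $j\le J$, define a weighted count of poles by
$$\mu_I=L\sum_{\Delta(I',I)\le3}n_{I'}+\sum_{\Delta(I',I)\ge4}\frac{n_{I'}}{\Delta(I',I)},$$
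where $I'$ ranges over the arcs of level $j$. Each pole contributes at most $7L+O(\log T)$ to the sum of $\mu_I$ over one level. So
$$\sum_{I\text{ of level }j}\mu_I\lesssim dL.\tag{14}$$

Fix an occupied arc $I$ of level $j\le J$ and scale $\sigma$. Put $\delta=\sigma/(64\mu_I)$ if $j<J$, and $\delta=0$ if $j=J$.

If $j\ge3$, let $\hat I$ be the closed arc concentric with $I$ and four times as long. If $j\le2$, let $\hat I$ be the whole circle. Let
$$\Omega=\{se^{-\mathrm i\omega}:\ 1\le s\le1+\delta,\ \omega\in\hat I\}.$$
Let $\mathcal D$ be the union of $\Omega$ and the closed unit disc. The *outer arc* of $\mathcal D$ consists of the points $z_\omega=(1+\delta)e^{-\mathrm i\omega}$ with $\omega\in\hat I$.

Every $z\in\Omega$ has $\Delta(z,I)\le2$. The arc $I$ is far from every boundary point of $\mathcal D$ that is not on the outer arc.

**Lemma 8.** Let $g$ be $\psi_I$ or $\psi_IF$. Then $g$ has no poles in $\mathcal D$, and $|g|\lesssim R$ there. On the boundary of $\mathcal D$ off the outer arc, $|g|\lesssim R\tau$. The same holds for $\psi_*$ and $\psi_*F$, with the domain belonging to the arc of level $0$.

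*Proof.* On the closed unit disc the claims follow from (11), the maximum principle and $|F|\le R$. This settles the case $j=J$. Now let $j<J$ and $z\in\Omega$.

Call an arc of level $j$ or $j+1$ *local* if it lies in a level-$j$ arc at distance at most $3$ from $I$. An occupied local arc $I'$ has $Ln_{I'}\le\mu_I$. Therefore
$$\frac{\epsilon_{I'}}2\ge\frac{\sigma}{64Ln_{I'}}\ge\delta .$$
By Lemma 7(b) and (c), every local arc satisfies $|\Psi_{I'}|\le4$ and $|\Psi_{I'}\beta_{I'}|\le4$ at $z$. At most $14$ arcs of $\mathcal O_I$ are local.

The other arcs of $\mathcal O_I$ are far from $z$. The product of their $|\Psi_{I'}|$ is at most $(1+\tau)^d\le e$. A pole in a level-$j$ arc at distance $\Delta\ge4$ from $I$ satisfies $|1-\lambda_\nu z|\ge\sigma(\Delta-2)\ge\sigma\Delta/2$, by (7). By (6), the product of $|\beta_\nu|$ over all such poles is at most $\exp(4\delta\mu_I/\sigma)\le e$. Hence
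$$\prod_{I'\in\mathcal O_I}|\Psi_{I'}|\lesssim1,\qquad\prod_{I'\in\mathcal O_I}|\Psi_{I'}\beta_{I'}|\lesssim1.$$

The arcs $I,I_-,I_+$ are local, and $\beta_I=\beta_{I_-}\beta_{I_+}$. So $|D_I|\le20$ and $|D_I\beta_I|\le20$. If $I$ is far from $z$, then $|D_I|\le4\tau$. In that case (6) and (7) also give $|\beta_I|\le(1+\delta/\sigma)^{n_I}\le e$.

Thus $\psi_I$ and $\psi_I\prod_\nu\beta_\nu$ are $O(1)$ on $\Omega$, and they are $O(\tau)$ where $I$ is far. Inequality (5) gives the bounds for $\psi_IF$. A rational function bounded on $\Omega$ has no poles there.

For $\psi_*$, the domain is the disc of radius $1+1/(64Ld)$. Apply Lemma 7(b), Lemma 7(c) and (5) directly. ∎

### Step 5. Properties 3 and 4

Keep the notation of Step 4, and let $\theta$ be the left endpoint of $I$. Put
$$M=\min\big(T,\lceil2L/\delta\rceil\big),\qquad K_0=L+\lceil150\sigma M\rceil,\qquad K=\min(M,K_0),$$
with $M=T$ if $\delta=0$. Assign the band $(\theta,M,K)$ to $\psi_I$. Assign to $\psi_*$ the band of the level-$0$ arc.

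Let $g$ be as in Lemma 8. Apply Cauchy's formula for $g_k$ on the boundary of $\mathcal D$. This contour has length $O(1)$ and lies in $|z|\ge1$. By Lemma 8, for $0\le k<T$,
$$\rho^{-k}g_k=\frac{e^{\mathrm ik\theta}}{2\pi}\int_{\hat I}g(z_\omega)\,e^{ks(\omega)}\,d\omega+O(R\tau),\tag{15}$$
where
$$s(\omega)=\frac1T-\log(1+\delta)+\mathrm i(\omega-\theta)$$
and $\omega-\theta$ is taken in $[-\pi,\pi]$. We have $1/T\le2\sigma$, $\delta\le\sigma$ and $|\omega-\theta|\le5\pi\sigma$. Hence $|s(\omega)|\le20\sigma$.

If $M\le k<T$, then $|e^{ks(\omega)}|\le e\cdot e^{-k\delta/2}\le e\tau$. So (15) is $O(R\tau)$.

If $k<M$, then $|ks(\omega)|\le K_0/e^2$. Replace $e^{ks(\omega)}$ by its Taylor polynomial of degree $K_0-1$. The error is at most
$$\sum_{l\ge K_0}\Big(\frac{e\,|ks(\omega)|}{l}\Big)^l\le\sum_{l\ge K_0}e^{-l}\le2\tau .$$

So there is a polynomial $\Pi$ of degree less than $K_0$, with complex scalar or matrix coefficients, such that
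$$\rho^{-k}g_k=e^{\mathrm ik\theta}\,\Pi(k)\,\mathbf 1_{k<M}+O(R\tau)\qquad(0\le k<T).\tag{16}$$
If $K_0>M$, replace $\Pi$ by its interpolant on $\{0,\dots,M-1\}$. In either case $\Pi=\sum_{l<K}C_l\Pi_l$. By orthonormality, (16) and Parseval's identity,
$$\sum_l|C_l|^2=\sum_{k<M}|\Pi(k)|^2\lesssim\sum_k|g_k|^2+TR^2\tau^2\lesssim R^2 .$$
Taking real parts in (16), and using (13), proves property 3.

If $j<J$, then $\sigma M\le128L\mu_I+1$. If $j=J$, then $\sigma M\le1$. In both cases $K\lesssim L\mu_I$. Summing (14) over the levels gives
$$\sum_\alpha K(a_\alpha)\lesssim(J+2)\,dL^2\lesssim d\log T\log^2R .$$
This is property 4. Proposition 4, and with it Theorem 1, is proved. ∎

## 5. Unknown marginally stable systems

Under (2) the outputs may grow polynomially in $t$. We construct hints whose error does not grow, without knowing $A$ or $C$. The construction uses a bounded annihilating polynomial, in the spirit of Halász's polynomial in Turán's method [16, Ch. 5]. It also uses the commutation of two filters, as in the adaptive denoising method of Nemirovski and coauthors [17].

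**Lemma 9.** Suppose (2) holds with $|w_t|,|v_t|\le1$. From $d$, $\kappa$ and $y_1,\dots,y_{t-1}$ one can compute in polynomial time a vector $h_t$ with $|y_t-h_t|\le900\,n\kappa$.

*Proof.* Let $k_0=\lceil d\log(2d)\rceil$ and $\varrho=1-1/d$. Then $n=dk_0$ and $\varrho^{k_0}\le1/(2d)$. With the convention $0^0=1$, define
$$E(z)=1-\frac{1-\varrho}{1-\varrho^{k_0}}\sum_{i=1}^{k_0}\varrho^{i-1}z^i .$$
Then $E(0)=1$ and $E(1)=0$.

The coefficients of $E$ differ from those of $(1-z)/(1-\varrho z)$ by $2\varrho^{k_0}\le1/d$ in $\ell_1$ norm. On the unit disc the latter function is bounded by $2/(1+\varrho)\le1+1/d$. So $|E|\le1+2/d$ there.

Let $P(z)=\prod_\lambda E(\lambda z)$, where $\lambda$ runs over the eigenvalues of $A$ with multiplicity. Then $P$ is real, $P_0=1$ and $\deg P\le n$. On the unit disc $|P|\le e^2$, so $\sum_jP_j^2\le e^4$.

The polynomial
$$\sum_{j=0}^nP_jx^{n-j}=\prod_\lambda x^{k_0}E(\lambda/x)$$
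is a multiple of the characteristic polynomial of $A$, since the factor indexed by $\lambda$ vanishes at $x=\lambda$. By the Cayley–Hamilton theorem, the convolution of $P$ with $(CA^k)_{k\ge0}$ vanishes at all lags $k\ge n$. Since $y_t=v_t+\sum_kCA^kw_{t-k}$, it follows that for every $t$,
$$|(P*y)_t|\le\kappa\sum_j|P_j|\le b,\qquad\text{where }b=11\sqrt n\,\kappa .$$

At time $t$, let $\hat P$ be the real polynomial of degree at most $n$, with $\hat P_0=1$, that minimizes
$$\sum_{j=1}^n|(\hat P*y)_{t-j}|^2+nb^2\sum_{j=0}^n\hat P_j^2 .$$
This is a least-squares problem in past data. Its value at $P$ is at most $64nb^2$. Hence
$$\sum_j\hat P_j^2\le64,\qquad\sum_{j=1}^n|(\hat P*y)_{t-j}|^2\le64nb^2 .$$

Set $h_t=-\sum_{j=1}^n\hat P_jy_{t-j}$. Since $P*\hat P=\hat P*P$ and $P_0=1$,
$$y_t-h_t=(\hat P*y)_t=\sum_{j=0}^n\hat P_j\,(P*y)_{t-j}-\sum_{j=1}^nP_j\,(\hat P*y)_{t-j}.$$
By the Cauchy–Schwarz inequality,
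$$|y_t-h_t|\le8\sqrt{n+1}\,b+8e^2\sqrt n\,b\le900\,n\kappa.\qquad∎$$

**Proof of Theorem 2.** Compute the hints of Lemma 9. Divide $u$, $y$ and $h$ by $900n\kappa$. This leaves $H$ unchanged, and the rescaled sequences satisfy the hypotheses of Theorem 1. Undoing the rescaling multiplies the regret by $(900n\kappa)^2$. ∎

**Proof of Corollary 3.** Take $u_t=y_{t-1}$, so that $m=p$ and
$$H(z)=C\big(I-z(A-\Gamma C)\big)^{-1}\Gamma .$$
Apply (1) to $A$ and to $A-\Gamma C$. This gives a number $R$, depending only on $T,d,\Lambda$, with
$$\log R\lesssim d\log(\Lambda T),\qquad|y_t|\le R,\qquad H\in\mathcal H(d,R).$$
Since $n^2\lesssim d^5$, Theorem 2 gives part 1.

For part 2, use Gaussian concentration and a union bound. With probability at least $1-\eta$, all $2T$ noise vectors have norm at most $1+\sqrt{2\log(2T/\eta)}$. Divide the observations by this number and apply part 1. ∎

## 6. Remarks

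**Running time.** The algorithm was stated for simplicity, and it can be made faster when $d$ is known. Then $N\le1+d(J+1)$, so $O(d\log^3T)$ layers suffice. Only bands with $K\lesssim d\log^2R$ are needed. In Step 5, $M$ and then $K$ can be rounded up to powers of two, capped at $T$ and $M$ respectively. The features for all $\theta$ can be computed together by fast Fourier transforms. The time per round becomes $T\cdot\operatorname{poly}(d,m,p,\log R)$.

**What is not claimed.** The forecaster is improper: it predicts without identifying a system. The powers of the logarithms are not optimized, nor is the power of $d$ in Theorem 2 and Corollary 3. The constant $\kappa$ can grow exponentially with the size of the Jordan blocks of $A$, although it does not depend on $T$ or on any stability margin.
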